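\documentclass{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{A short proof of Couchot's theorem on pure-composition series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couchot showed that the B\'ezout CF-rings are exactly the commutative rings whose finitely generated modules admit pure-composition series with indecomposable cyclic factors, unique up to isomorphism. We give a short, self-contained proof. It uses neither the structure theorem of Shores and Wiegand for CF-rings nor any previously known case of the result. The multiplicities of the factors of a module $M$ are read off from the dimensions of the vector spaces $rM/rPM$, where $r$ is a ring element and $P$ a maximal ideal.
\end{abstract}
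\maketitle

\bigskip
This note compares three conditions on a commutative ring $R$:
\begin{enumerate}
\item $R$ is a B\'ezout ring and a CF-ring.
\item Each finitely generated $R$-module has a pure-composition series with indecomposable cyclic factors, and these factors are unique up to order and isomorphism.
\item Condition (2) holds with RD-submodules in place of pure submodules.
\end{enumerate}

Condition (2) was established for valuation rings by L.~Salce and P.~Zanardo \cite{SaZa}, and for h-local B\'ezout domains by C.~Naud\'e \cite{Nau}. F.~Couchot \cite[Theorem 2.1 and Proposition 1.1]{Cou} proved that the three conditions are equivalent. His proof, the only one we know, relies in both directions on the classification of CF-rings by T.S.~Shores and R.~Wiegand \cite{ShWi}. Existence is proved separately for the different types of rings. Uniqueness is reduced to the local case by a rearrangement of the series with five cases. The converse goes through Goldie dimension and a study of the prime ideals of $R$. None of these steps is needed below, and we assume only textbook facts about purity and localization.

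Section~\ref{S:pre} contains the definitions and three short statements on pure submodules. The first is contained in \cite[Proposition 1.1]{Cou}; we prove it by looking only at the last factor of a series. The other two go back, for valuation rings, to \cite{FuSa1}, \cite{SaZa} and \cite{FuSa2}.

In section~\ref{S:cf} we show directly that $R$ is a CF-ring if and only if its cyclic modules are finite direct sums of uniform modules. This criterion replaces the classification. We claim no novelty for the statement, which is close to results of \cite{ShWi}. The proof passes through the identity $(I:J)+(J:I)=R$, familiar from h-local Pr\"ufer domains \cite{Olb}. It adapts a diagonal argument of B.L.~Osofsky (\cite{Oso}, \cite{OsSm}) and an argument of V.~Camillo, W.K.~Nicholson and M.F.~Yousif \cite{CNY}.

In section~\ref{S:ind} we prove Couchot's theorem. Uniqueness follows from one dimension count for each factor, and existence from a single lemma valid for all indecomposable B\'ezout CF-rings. We keep two ideas from \cite{Cou}. One is the use of the uniserial nilradical to single out a maximal ideal (Propositions 1.3 and 2.7 there, after \cite{WiWi}). The other is the comparison of two series of $R/I\oplus R/J$ (Proposition 2.5 there).

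\section{Preliminaries}
\label{S:pre}

Rings are commutative and have an identity. We write $(I:J)=\{r\in R\mid rJ\subseteq I\}$ and $(I:r)=(I:Rr)$. A nonzero module is \textit{uniform} if any two nonzero submodules have nonzero intersection. Indecomposable modules are nonzero by convention. A \textit{valuation ring} is a nonzero ring whose ideals form a chain. A ring is \textit{arithmetic} if its localizations at maximal ideals are valuation rings, and \textit{B\'ezout} if its finitely generated ideals are principal. By Nakayama's lemma, B\'ezout rings are arithmetic.

A submodule $N$ of $M$ is \textit{pure} if $N\otimes X\to M\otimes X$ is injective for all modules $X$. In that case $N\cap IM=IN$ for all ideals $I$. It is an \textit{RD-submodule} if $N\cap rM=rN$ for all $r\in R$. A \textit{pure-composition series} of $M$ is a chain $0=M_0\subset M_1\subset\dots\subset M_n=M$ of pure submodules, and its \textit{factors} are the modules $M_i/M_{i-1}$. An \textit{RD-composition series} is defined in the same way. Two series are \textit{isomorphic} if their factors agree up to order and isomorphism. We use the following standard facts (see \cite{War1} and \cite{War2}).
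\begin{itemize}
\item[(a)] Direct summands are pure. Purity and the RD property can be tested at the maximal ideals. For $R/I$-modules they mean the same over $R$ as over $R/I$.
\item[(b)] If $N$ is pure in $M$, a pure-composition series of $N$ followed by the preimage of one of $M/N$ is a pure-composition series of $M$.
\item[(c)] If $N$ is pure in $M$ and $M/N$ is finitely presented, then $N$ is a direct summand.
\item[(d)] Over an arithmetic ring, RD-submodules are pure.
\end{itemize}
We recall the reason for (d). One may assume that $R$ is a valuation ring, and test purity with finitely presented modules $X$. Every matrix can then be diagonalized by elementary operations, so it suffices to take $X=R/Rr$. This is the RD condition.

\begin{proposition}
\label{P:arith}
Assume that all finitely generated $R$-modules have RD-composition series with cyclic factors. Then $R$ is arithmetic, and a finitely presented module is the direct sum of the factors of any such series.
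\end{proposition}
\textbf{Proof.}
Let $a,b\in R$ and $M=R^2/R(a,b)$. We must show that, in each localization at a maximal ideal, one of $a,b$ divides the other. Localize a series of $M$ and discard the zero factors. We may then assume that $R$ is local, and that there is a surjection $\pi:M\to R/A$, with $A\neq R$, whose kernel $N$ is an RD-submodule.

Lift $\pi$ to a linear form $f:R^2\to R$ and put $r=f(a,b)\in A$. Take $w\in M$ with $\pi(w)=1$. Then $rw\in N\cap rM$, so $rw=ry$ with $y\in N$. If $z\in R^2$ represents $w-y$, then $f(z)$ is a unit and
\[rz=c\,(a,b)\quad\hbox{for some }c\in R.\]
Applying $f$ gives $r(f(z)-c)=0$. If $c$ is a unit, then $(a,b)$ is a multiple of $z$, and $z$ has a unit coordinate. If $c$ is not a unit, then $f(a,b)=r=0$, and $f$ has a unit coefficient. In both cases one of $a,b$ divides the other.

Now let $M$ be any finitely presented module, with a series $(M_i)_{0\leq i\leq n}$ as in the statement. It is pure by (d). Since $M_{n-1}$ is finitely generated, $M/M_{n-1}$ is finitely presented. By (c), $M_{n-1}$ is a direct summand of $M$. So it is finitely presented, and induction on $n$ applies. \qed

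\begin{lemma}
\label{L:count}
Let $M$ have a pure-composition series with factors $R/A_1,\dots,R/A_n$. For each $r\in R$ and each maximal ideal $P$,
\[\dim_{R/P}(rM/rPM)=\#\{i\mid (A_i:r)\subseteq P\}.\]
\end{lemma}
\textbf{Proof.}
If $N$ is pure in $M$, then $0\to IN\to IM\to I(M/N)\to 0$ is exact for every ideal $I$. Taking $I=Rr$ and $I=rP$, we see that the left side is additive on pure-exact sequences. So we may assume that $M=R/A$. Then $rM\simeq R/(A:r)$, and $rM/rPM\simeq R/((A:r)+P)$. This space has dimension $1$ if $(A:r)\subseteq P$, and is zero otherwise. \qed

\begin{lemma}
\label{L:val}
A faithful finitely generated module $M$ over a valuation ring $R$ has a proper submodule $W$ such that, for all $x\in M\setminus W$, the map $R\to M$, $1\mapsto x$, is a pure monomorphism.
\end{lemma}
\textbf{Proof.}
Let $P$ be the maximal ideal. For $s\neq 0$ put $W_s=\{x\in M\mid sx\in sPM\}$. Since $sM\neq 0$, Nakayama's lemma gives $W_s\neq M$. These submodules form a chain, because $W_s\subseteq W_t$ when $s$ divides $t$. As $M$ is finitely generated, their union $W$ is a proper submodule.

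Let $x\notin W$ and suppose that $sx\in rM$. Then $s\in Rr$, for otherwise $s\neq 0$ and $r\in sP$, which gives $x\in W_s$. The case $r=0$ shows that $\ann(x)=0$. The general case shows that $Rx$ is an RD-submodule, so it is pure by (d). \qed

\section{Canonical forms and uniform cyclic modules}
\label{S:cf}

As in \cite{ShWi}, a \textit{canonical form} of $M$ is an isomorphism $M\simeq R/I_1\oplus\dots\oplus R/I_n$ with $I_1\subseteq\dots\subseteq I_n\neq R$, and $R$ is a \textit{CF-ring} if all finite direct sums of cyclic modules have one. We allow $n=0$. Looking at the first summand, we see that a module $M$ with a canonical form maps onto $R/\ann(M)$.

\begin{theorem}
\label{T:cf}
For a ring $R$, these conditions are equivalent:
\begin{enumerate}
\item $R$ is a CF-ring.
\item $(I:J)+(J:I)=R$ for all ideals $I$ and $J$.
\item Each cyclic $R$-module is a finite direct sum of uniform modules.
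\end{enumerate}
\end{theorem}

Conditions (2) and (3) clearly pass to factor rings. The proof uses one lemma on each of them.

\begin{lemma}
\label{L:unif}
A ring satisfying condition (2) is a finite direct sum of uniform ideals.
\end{lemma}
\textbf{Proof.}
By hypothesis, for all ideals $I$ and $J$ there is $g\in R$ with
\begin{equation}
\label{E:sep}
gI\subseteq I\cap J\quad\hbox{and}\quad (1-g)J\subseteq I\cap J.\tag{$*$}
\end{equation}

Suppose first that $R$ contains nonzero orthogonal idempotents $e_t$, indexed by $t\in\mathbb N\times\mathbb N$. Call $\{t\mid re_t\neq 0\}$ the support of $r\in R$. For $T\subseteq\mathbb N\times\mathbb N$, apply \eqref{E:sep} to the ideals $\sum_{t\notin T}Re_t$ and $\sum_{t\in T}Re_t$, whose intersection is zero. We get $\chi_T\in R$ such that $\chi_Te_t=e_t$ for $t\in T$, and $\chi_Te_t=0$ for $t\notin T$.

Let $I$ be the ideal of elements whose support meets only finitely many rows of $\mathbb N\times\mathbb N$. Let $J$ be the ideal of elements whose support is finite in every row. The elements of $I\cap J$ have finite support. Take $g$ as in \eqref{E:sep}. For each row $L$ we have $\chi_L\in I$, so $g\chi_L$ has finite support, and $ge_t=0$ for some $t\in L$. Let $T$ consist of one such $t$ from each row. Then $\chi_T\in J$, but $(1-g)\chi_T$ has the infinite support $T$. This contradicts \eqref{E:sep}.

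So $R$ has no infinite set of orthogonal idempotents, and is a finite product of indecomposable rings. We may assume that $R$ is indecomposable. Suppose that $I\cap J=0$ for some nonzero ideals $I$ and $J$. By Zorn's lemma we can take the pair $(I,J)$ maximal with this property. The element $g$ of \eqref{E:sep} kills $I$ and acts as the identity on $J$. Thus $\ann(g^2)$ contains $I$ and has zero intersection with $J$, so $\ann(g^2)=I$. If $rg\in I$, then $rg^2=0$, hence $r\in I$ and $rg=0$. Therefore $I\cap Rg=0$. Since $J=gJ\subseteq Rg$, maximality gives $J=Rg$. So $(1-g)g=0$, and $g$ is an idempotent other than $0$ and $1$, a contradiction. \qed

\begin{lemma}
\label{L:comp}
Let $R$ satisfy condition (3). If $R/A$ and $R/B$ are indecomposable, then $A$ and $B$ are comparable or comaximal.
\end{lemma}
\textbf{Proof.}
If they are not comparable, then $R/(A\cap B)$ is not uniform. By (3) it has an idempotent $e\neq 0,1$. The images of $e$ in $R/A$ and in $R/B$ are each $0$ or $1$, and they cannot be both $0$ or both $1$. Hence $A+B=R$. \qed

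\bigskip
\textbf{Proof of Theorem~\ref{T:cf}.}
$(1)\Rightarrow(2)$. The module $R/I\oplus R/J$ has annihilator $I\cap J$, so it maps onto $R/(I\cap J)$. The image of $R/I$ is killed by $I$, so it lies in $(J:I)/(I\cap J)$. Likewise the image of $R/J$ lies in $(I:J)/(I\cap J)$. This gives (2).

$(2)\Rightarrow(3)$. Apply Lemma~\ref{L:unif} to the factor rings of $R$.

$(3)\Rightarrow(1)$. A finite direct sum of cyclic modules can be written as $\bigoplus_{i=1}^n R/A_i$ with indecomposable summands. We use induction on $n$. Select one summand for each minimal member of the set $\{A_1,\dots,A_n\}$. These members are pairwise comaximal by Lemma~\ref{L:comp}. So the sum of the selected summands is isomorphic to $R/I_1$, where $I_1=\bigcap_{i=1}^n A_i$. The sum of the remaining summands has a canonical form by induction. It is killed by $I_1$, so all the ideals in that form contain $I_1$. \qed

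\section{Series with indecomposable cyclic factors}
\label{S:ind}

Following \cite{Cou}, we call $R$ a \textit{PCS-ring} if it satisfies condition (2) of the introduction.

\begin{theorem}[Couchot]
\label{T:main}
For a ring $R$, these conditions are equivalent:
\begin{enumerate}
\item $R$ is a B\'ezout CF-ring.
\item $R$ is a PCS-ring.
\item Each finitely generated $R$-module has an RD-composition series with indecomposable cyclic factors, unique up to isomorphism.
\end{enumerate}
\end{theorem}

We prepare the proof with two statements. The first gives uniqueness, and does not require $R$ to be B\'ezout.

\begin{proposition}
\label{P:uniq}
Over a CF-ring, two pure-composition series of a module $M$ with indecomposable cyclic factors are isomorphic.
\end{proposition}
\textbf{Proof.}
Let $\mathcal F$ be the finite set of annihilators of the factors of both series, and fix $A\in\mathcal F$. By Theorem~\ref{T:cf}, $R/A$ is uniform. So there is $r\notin A$ which lies in every member of $\mathcal F$ strictly containing $A$. Choose a maximal ideal $P\supseteq(A:r)$. We claim that, for $B\in\mathcal F$,
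\[(B:r)\subseteq P\iff B\subseteq A.\]
If $B\subseteq A$, then $(B:r)\subseteq(A:r)\subseteq P$. If $B$ strictly contains $A$, then $(B:r)=R$. In the remaining case $A+B=R$ by Lemma~\ref{L:comp}. Since $A\subseteq P$, we then have $B\not\subseteq P$, and so $(B:r)\not\subseteq P$.

By Lemma~\ref{L:count}, each series has exactly $\dim_{R/P}(rM/rPM)$ factors whose annihilator is contained in $A$. This holds for all $A\in\mathcal F$, with $r$ and $P$ depending on $A$. By induction on $A$ in the finite ordered set $\mathcal F$, the factor $R/A$ occurs equally often in the two series. \qed

\begin{lemma}
\label{L:pure}
Let $R$ be an indecomposable B\'ezout CF-ring and $M$ a faithful finitely generated $R$-module. Then there is a pure monomorphism $R\to M$.
\end{lemma}
\textbf{Proof.}
Let $Q$ be the nilradical of $R$. Idempotents lift modulo nil ideals, so $R/I$ is indecomposable for every ideal $I\subseteq Q$. By Theorem~\ref{T:cf}, the reduced ring $R/Q$ is uniform, hence a domain. By Lemma~\ref{L:comp}, the ideals contained in $Q$ form a chain.

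It follows that $Q_P\neq 0$ for at most one maximal ideal $P$. Indeed, suppose that $q,q'\in Q$ are nonzero in $R_P$ and $R_{P'}$ respectively. We may assume that $q'\in Rq$, and then $\ann(q)\subseteq P\cap P'$. The submodules of $R/\ann(q)\simeq Rq$ form a chain, so $P=P'$. Fix a maximal ideal $P$ such that $Q_{P'}=0$ for all maximal ideals $P'\neq P$.

Since $M$ is faithful and finitely generated, $M_Q/QM_Q$ is a nonzero vector space over the fraction field $K$ of $R/Q$. So there is a nonzero homomorphism $M\to K$. Its image is finitely generated, hence isomorphic to the B\'ezout domain $R/Q$. We obtain a surjection $\varphi:M\to R/Q$.

The coset $\varphi^{-1}(1)$ generates $M$, so its image generates the faithful $R_P$-module $M_P$. Hence some $x\in\varphi^{-1}(1)$ has its image outside the proper submodule $W$ of $M_P$ given by Lemma~\ref{L:val}. The map $R\to M$, $1\mapsto x$, is then a pure monomorphism at $P$. At a maximal ideal $P'\neq P$ it is split by $\varphi_{P'}$, because $(R/Q)_{P'}=R_{P'}$. By (a) it is a pure monomorphism. \qed

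\bigskip
\textbf{Proof of Theorem~\ref{T:main}.}
By Proposition~\ref{P:arith}, each of (2) and (3) implies that $R$ is arithmetic. So they are equivalent by (d).

$(1)\Rightarrow(2)$. Uniqueness is Proposition~\ref{P:uniq}. We prove existence, for all B\'ezout CF-rings at once, by induction on
\[\nu(M)=\max_P\ \dim_{R/P}(M/PM),\]
where $P$ runs over the maximal ideals. If $\nu(M)=0$, then $M=0$ by Nakayama's lemma. Otherwise, by Theorem~\ref{T:cf}, $R/\ann(M)$ is a finite product of indecomposable B\'ezout CF-rings $R_j$. Accordingly $M=\bigoplus_j M_j$, where $M_j$ is faithful over $R_j$ and $\nu(M_j)\leq\nu(M)$. By (a) and (b), we may assume that $R$ is indecomposable and $M$ is faithful. Lemma~\ref{L:pure} gives a pure submodule $Rx\simeq R$. By purity, $x\notin PM$ for every maximal ideal $P$, so $\nu(M/Rx)<\nu(M)$. The induction hypothesis and (b) give the required series.

$(2)\Rightarrow(1)$. We check condition (3) of Theorem~\ref{T:cf}. Factor rings of PCS-rings are PCS-rings by (a), so it is enough to decompose $R$ itself. By Proposition~\ref{P:arith}, $R$ is arithmetic and is a finite product of indecomposable rings. So we may assume that $R$ is indecomposable, and we must show that it is uniform.

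Let $I\cap J=0$. At each maximal ideal $P$, one of $I_P,J_P$ is zero, since $R_P$ is a valuation ring. So the diagonal map $R\to R/I\oplus R/J$ is locally split, hence a pure monomorphism. By (b), $R/I\oplus R/J$ has a pure-composition series with indecomposable cyclic factors, the first of which is $R$. Joining series of $R/I$ and of $R/J$ gives a second one, in which each factor is killed by $I$ or by $J$. The two series are isomorphic, so $I=0$ or $J=0$. Thus every PCS-ring is a CF-ring.

It remains to show that a PCS-ring $R$ is B\'ezout. Let $a,b\in R$ and $M=R^2/R(a,b)$. By Proposition~\ref{P:arith}, $M$ is a finite direct sum of cyclic modules, so it has a canonical form. In each $R_P$ one of $a,b$ divides the other, so $M_P$ has $R_P$ as a direct summand. Hence $M$ is faithful, and therefore maps onto $R$. This means that there are $u,v,s,t\in R$ with
\[ua+vb=0\quad\hbox{and}\quad su+tv=1.\]
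For $d=ta-sb$ we find $a=vd$ and $b=-ud$. So $Ra+Rb=Rd$. \qed

\end{document}
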